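\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\epsilon{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}

\begin{document}
\title[Asymptotic periodicity and convergence]{Asymptotic periodicity and convergence for reaction-diffusion equations with free boundaries in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t=du_{xx}+f(t,x,u)$ with Stefan free boundaries, or on the line with compactly supported data. The reaction term vanishes at $u=0$ and is periodic in $t$; its dependence on $x$ and $u$ is arbitrary. We prove that every bounded solution is asymptotically periodic: its limit set consists of time-periodic solutions. An example shows that this set can contain more than one solution. When $f$ is also periodic in $x$, both free boundaries have asymptotic speeds, and we prove convergence to a single periodic solution for all bistable nonlinearities and for generic multistable ones. The main tool is a substitute for the phase plane: any value and slope at a given point are attained by some time-periodic solution.
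\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

This paper describes the behavior, as $t\to\infty$, of all bounded solutions of the free boundary problem
\begin{equation}\label{fb}
\left\{\begin{array}{ll}
u_t=du_{xx}+f(t,x,u),& g(t)<x<h(t),\ t>0,\\[2pt]
u(t,g(t))=u(t,h(t))=0,& t>0,\\[2pt]
g'(t)=-\mu u_x(t,g(t)),\quad h'(t)=-\mu u_x(t,h(t)),& t>0,\\[2pt]
g(0)=g_0,\quad h(0)=h_0,\quad u(0,x)=u_0(x),& g_0\le x\le h_0,
\end{array}\right.
\end{equation}
with no hypothesis on the shape of the reaction term. Here $d,\mu>0$, and $u_0$ is continuous, positive in $(g_0,h_0)$ and zero at the end points. Both $u_0$ and $u(t,\cdot)$ are always extended to $\R$ by zero. We treat at the same time the Cauchy problem
\begin{equation}\label{cp}
u_t=du_{xx}+f(t,x,u)\quad\hbox{for }t>0,\ x\in\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
Our standing assumptions are that $f$ and $\partial_uf$ are bounded and uniformly H\"older continuous on $\R^2\times[0,M]$ for each $M>0$, and that, for some $\omega>0$,
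\begin{equation}\label{hyp}
f(t,x,0)=0,\qquad f(t+\omega,x,u)=f(t,x,u).
\end{equation}
In some results we add that, for some $L>0$,
\begin{equation}\label{xper}
f(t,x+L,u)=f(t,x,u).
\end{equation}
A \emph{bounded solution} is a classical solution defined for all $t>0$ with $\sup u<\infty$. If $f\le0$ for large $u$, every $u_0$ gives rise to one; for \eqref{fb} see \cite[Theorem 1.1]{ddl1}.

Problem \eqref{fb} models a population with density $u$ and range $(g(t),h(t))$ in a seasonal, spatially varying habitat. A general $f$ allows for an Allee effect and for several stable population levels.

\subsection{Related existing results and motivation}
Du and Lin \cite{dlin} introduced \eqref{fb} with a logistic nonlinearity and proved that each solution either spreads or vanishes. Ding, Du and Liang \cite{ddl1} obtained this dichotomy in space-time periodic media, assuming that $f/u$ decreases in $u$ and that $0$ is unstable on long intervals. In \cite{ddl2} they proved the existence of the spreading speed. Du and Ma \cite{dma} have recently treated time-periodic monostable nonlinearities $f(t,u)$ without a KPP condition. The existence theory of \cite{ddl1} covers far more general $f$, and one would like to classify the dynamics in the same generality.

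For an arbitrary $f=f(u)$, every bounded solution converges to a steady state. This is due to Du and Matano \cite{dm} for \eqref{cp}, and to Du and Lou \cite{dlou} and Du, Lou and Zhou \cite{dlz} for \eqref{fb}. Besides the zero number, the proofs use two facts. The equation is invariant under reflections, and a steady state passes through every point of the $(u,u_x)$-plane. The second fact is what forces all limit points to be steady states (see also \cite{mp}), and it remains true for $f=f(x,u)$.

It is lost as soon as $f$ depends on $t$, since periodic solutions do not solve an ordinary differential equation in $x$. Convergence is still known on bounded intervals \cite{bps,cm}. On the line, Feireisl and Pol\'a\v{c}ik \cite{fp} proved it for $f=f(t,u)$ when $\partial_uf(t,0)<0$ and the orbit is precompact in $C_0(\R)$. For general $f=f(t,u)$, Ding and Matano \cite{dima} used reflections to show that the limit set of \eqref{cp} is either one periodic solution, or consists of periodic solutions and heteroclinic connections between them. They excluded the latter case under a nondegeneracy condition. When $f$ depends on both $t$ and $x$, neither fact is available, and we know of no general result.

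We show that the second fact can be recovered. Proposition~\ref{shoot} produces a time-periodic solution with any prescribed value and slope at a point. The sideways Cauchy problem is ill-posed, so we make the boundary conditions part of the unknown and apply a fixed point theorem. This opens the way to the intersection argument of \cite{dm}.

\subsection{Asymptotic periodicity in general media}
For a bounded solution $u$, let $\Omega$ be the set of all limits in $C_{loc}(\R^2)$ of sequences $u(t+n_j\omega,x)$ with integers $n_j\to\infty$. We say that $u$ \emph{converges} if $\Omega$ has a single element $\phi$. In that case $u(t,x)-\phi(t,x)\to0$ as $t\to\infty$, locally uniformly in $x$.

\begin{theo}\label{main}
Assume \eqref{hyp}, and let $u$ be a bounded solution of \eqref{fb} or \eqref{cp}. Then $\Omega$ is nonempty, compact and connected, and each of its elements is a solution of
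\begin{equation}\label{eq}
\phi_t=d\phi_{xx}+f(t,x,\phi)
\end{equation}
on $\R^2$ that is $\omega$-periodic in $t$. In particular,
$$\lim_{t\to\infty}\big|u(t+\omega,x)-u(t,x)\big|=0\quad\hbox{locally uniformly in }x\in\R.$$
For \eqref{fb}, if $g$ or $h$ is bounded, then $\Omega=\{0\}$.
\end{theo}

Thus $\Omega$ never contains heteroclinic, subharmonic or chaotic solutions. In this generality the conclusion cannot be improved to convergence.

\begin{theo}\label{example}
For any $d,\mu,\omega>0$ there are a smooth $f$ satisfying \eqref{hyp} and negative for large $u$, and an initial function $u_0$, such that for the solution of \eqref{fb} the sequence $u(n\omega,0)$ has no limit.
\end{theo}

\subsection{Convergence in space-time periodic media}
Now assume \eqref{xper} as well. A \emph{periodic state} is a nonnegative solution $p$ of \eqref{eq} that is $\omega$-periodic in $t$ and $L$-periodic in $x$. Let $\lambda(p)$ be the principal eigenvalue of $\partial_t-d\partial_{xx}-\partial_uf(t,x,p)$ on functions with these periods. We call $p$ \emph{linearly stable} if $\lambda(p)>0$ and \emph{linearly unstable} if $\lambda(p)<0$.

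\begin{theo}\label{structure}
Assume \eqref{hyp} and \eqref{xper}, and let $u$ be a bounded solution of \eqref{fb} or \eqref{cp}.
\begin{itemize}
\item[(i)] For \eqref{fb}, the limits of $g(t)/t$ and $h(t)/t$ as $t\to\infty$ exist and are finite.
\item[(ii)] For each $\phi\in\Omega$ there are periodic states $p_\pm$ such that $\phi-p_\pm\to0$ as $x\to\pm\infty$, uniformly in $t$, and $\phi\ge\min\{p_-,p_+\}$. If one of these \emph{limit states} is positive, it is not linearly unstable.
\item[(iii)] If $0$ is linearly stable and is a limit state of some nonzero $\phi\in\Omega$, then $u$ converges to $\phi$.
\end{itemize}
\end{theo}

If $f<0$ for all large $u$, there is a maximal periodic state. Under the usual notion of bistability for periodic media (compare \cite{fz}), we obtain a complete list of outcomes.

\begin{theo}\label{bistable}
Assume \eqref{hyp}, \eqref{xper}, and that $f<0$ for all large $u$. Suppose that $0$ is linearly stable, the maximal periodic state $p$ is positive, and every other periodic state is linearly unstable. Then each solution of \eqref{fb} or \eqref{cp} converges to an $\omega$-periodic solution $\phi$, and exactly one of the following holds:
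\begin{itemize}
\item[(i)] \emph{local extinction:} $\phi=0$;
\item[(ii)] \emph{spreading:} $\phi=p$;
\item[(iii)] \emph{pinning:} $\phi$ is a standing front, with limit states $0$ and $p$;
\item[(iv)] \emph{localization:} $\phi>0$, and $\phi\to0$ as $|x|\to\infty$.
\end{itemize}
\end{theo}

The fronts in (iii) and the pulses in (iv) are not required to be isolated or nondegenerate.

For the last result, let $\mathcal F$ be the space of $C^2$ functions satisfying \eqref{hyp} and \eqref{xper}, with the topology of $C^2$ convergence on bounded sets. Put $\mathcal L=\partial_t-d\partial_{xx}-\partial_uf(t,x,0)$. Let $\lambda_1(\mathcal L)$ be the limit, as $R\to\infty$, of its time-periodic principal Dirichlet eigenvalue on $(-R,R)$. The instability assumption of \cite{ddl1} is $\lambda_1(\mathcal L)<0$.

\begin{theo}\label{generic}
There is a residual set $\mathcal G\subset\mathcal F$ with the following property. If $f\in\mathcal G$, and either $\lambda(0)>0$ or $\lambda_1(\mathcal L)<0$, then every bounded solution of \eqref{fb} or \eqref{cp} converges.
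\end{theo}

The nonlinearity in Theorem~\ref{example} is not periodic in $x$. We do not know whether convergence can fail for some degenerate $f$ satisfying \eqref{xper}.

\subsection{Outline of the paper}
Section~\ref{sec2} contains the construction of periodic solutions and the proof of Theorem~\ref{main}. Theorems~\ref{structure}, \ref{bistable} and~\ref{generic} are proved in Section~\ref{sec3}, and Theorem~\ref{example} in Section~\ref{sec4}.

\section{Asymptotic periodicity}\label{sec2}

In this section and the next, $u$ is a fixed bounded solution, $M>\sup u$, and $|\partial_uf|\le K$ for $0\le u\le M$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Preliminaries}
For \eqref{fb} we have $g'<0<h'$. In the sense of distributions on $(0,\infty)\times\R$,
\begin{equation}\label{weak}
u_t=du_{xx}+f(t,x,u)-m,\qquad m:=\frac d\mu\big(h'\delta_{h(t)}-g'\delta_{g(t)}\big)\ge0 .
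\end{equation}
For \eqref{cp} we set $m=0$. We use the comparison principle of \cite[Section 2.2]{ddl1} and its one-sided form \cite[Lemma 2.2]{dlou}. In the latter, the conditions at one free boundary are replaced by an inequality between the two functions along a given curve. Its proof applies unchanged to $f(t,x,u)$.

The difference of two solutions of \eqref{eq} satisfies a linear equation
\begin{equation}\label{lin}
w_t=dw_{xx}+c(t,x)w,\qquad c\hbox{ bounded}.
\end{equation}
We recall the facts about such equations that we need.

\begin{lem}\label{zero}
Let $w$ solve \eqref{lin} for $t_1<t<t_2$ and $a(t)<x<b(t)$, with $a,b$ continuous or infinite.
\begin{itemize}
\item[(a)] If $w(t,\cdot)$ vanishes on an interval, then $w(t,\cdot)\equiv0$.
\item[(b)] Suppose that $a,b$ are finite and that $w$ is continuous up to the lateral boundary and has no zero on it. Then the number $Z(t)$ of zeros of $w(t,\cdot)$ is finite. Both $Z(t)$ and the number of sign changes are nonincreasing. If $w(t,\cdot)$ has a multiple zero, then $Z(s)>Z(s')$ whenever $s<t<s'$.
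\item[(c)] Suppose that $w_j\to w$ and $\partial_xw_j\to w_x$ locally uniformly, where $w_j$ and $\partial_xw_j$ are continuous and $w_j(t,\cdot)$ has only simple zeros. Then, for each $t$, either $w(t,\cdot)\equiv0$ or $w(t,\cdot)$ has only simple zeros.
\item[(d)] If $w$ is bounded and $(a,b)=\R$, the number of sign changes is nonincreasing. Moreover, the sequence of signs of $w(t,\cdot)$ is a subsequence of the one at any earlier time.
\end{itemize}
\end{lem}

For (a) see \cite{av}; for (b) see \cite{an} and \cite[Lemma 2.2]{dlz}; for (d) see \cite{dgm}. Part (c) is from \cite{dm}. Indeed, by (a) and (b) a multiple zero makes $Z$ drop in a small rectangle, and the same drop would then occur for $w_j$.

\begin{lem}\label{fronts}
For \eqref{fb} the following hold.
\begin{itemize}
\item[(i)] $|g(t)-g(s)|+|h(t)-h(s)|\le C(1+|t-s|)$ for all $s,t\ge0$.
\item[(ii)] If $g$ or $h$ is bounded, then $u(t,\cdot)\to0$ locally uniformly as $t\to\infty$.
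\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{weak}, the function $Q(t)=\int_{g(t)}^{h(t)}(u+d/\mu)e^x\,dx$ satisfies $Q'=\int(du+f)e^x\,dx\le(d+K)Q$. For $s<t$ we have $Q(s)\le Ce^{h(s)}$ and $Q(t)\ge(d/\mu)(e^{h(t)}-e^{h(s)})$. This gives the bound for $h$, and $g$ is treated symmetrically.

(ii) Suppose that $h(\infty)<\infty$. By interior estimates, any sequence $u(t+n_j\omega,x)$ with $n_j\to\infty$ has a subsequence converging almost everywhere to some $U\ge0$, and $U=0$ for $x>h(\infty)$. The corresponding translates of $m$ tend to zero on compact sets, because each free boundary either converges or leaves every bounded interval. So $U$ is a bounded weak, hence classical, solution of \eqref{eq} on $\R^2$. The strong maximum principle gives $U\equiv0$. Thus $u(\cdot+n\omega,\cdot)\to0$ in $L^1_{loc}(\R^2)$. Since $u$ is bounded and $u_t\le du_{xx}+Ku$, the convergence is locally uniform.
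\end{proof}

When $g$ or $h$ is bounded, this lemma settles all our assertions about $\Omega$. In statements about $\Omega$ we may therefore assume that $u$ solves \eqref{cp}, or that it solves \eqref{fb} with $g\to-\infty$ and $h\to\infty$. By interior estimates, the translates $u(\cdot+n\omega,\cdot)$ are then precompact in $C^{1,2}_{loc}$. Hence $\Omega$ is a nonempty compact set of solutions of \eqref{eq} on $\R^2$, each of which is zero or everywhere positive.

\subsection{Periodic solutions with prescribed value and slope}
For the rest of this section we multiply $f$ by a cut-off in $u$, equal to $1$ near $[0,\sup u]$, so that $f(t,x,M)=0$. This affects neither $u$ nor $\Omega$.

A \emph{test solution} is an $\omega$-periodic solution $\phi$ of \eqref{eq} on $\R\times I$, where $I$ is an open and possibly unbounded interval, with two properties. First, $0<\phi<M$. Second, at each finite end point of $I$, $\phi$ extends continuously with boundary value identically $0$ or identically $M$.

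\begin{pro}\label{shoot}
For any $(t_0,x_0)\in\R^2$, $v\in(0,M)$ and $s\in\R$, there is a test solution with $x_0\in I$ and
$$\phi(t_0,x_0)=v,\qquad \phi_x(t_0,x_0)=s.$$
\end{pro}

\begin{proof}
We may take $t_0=x_0=0$. Let $\epsilon\in(0,1)$ be so small that $v^\pm:=v\pm\epsilon s\in(0,M)$.

\emph{Step 1: prescribing two values.} Let $\sigma\in[0,3]\mapsto(\ell(\sigma),\beta(\sigma))$ be a continuous parametrization of the polygonal path with consecutive vertices
$$(\epsilon,0),\quad(1/\epsilon,0),\quad(1/\epsilon,M),\quad(\epsilon,M).$$
For $\sigma,\tau\in[0,3]$, put $J=[-\ell(\sigma),\ell(\tau)]$, and identify $J$ with $[0,1]$ by the increasing affine map. Note that $J\supset[-\epsilon,\epsilon]$. Let $\mathcal C=\{z\in L^2(0,1):0\le z\le M\}$. For $z\in\mathcal C$, let $y$ solve \eqref{eq} on $J$ with $y(0,\cdot)=z$, with boundary value $\beta(\sigma)$ on the left and $\beta(\tau)$ on the right. Since $0$ and $M$ are solutions, $0\le y\le M$. By parabolic smoothing, $(z,\sigma,\tau)\mapsto y(\omega,\cdot)$ is a continuous map into $C([0,1])$ with relatively compact range.

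Let $\Pi$ be the nearest point projection of $\R$ onto $[0,3]$. The map
$$(z,\sigma,\tau)\mapsto\Big(y(\omega,\cdot),\ \Pi\big(\sigma+v^--y(\omega,-\epsilon)\big),\ \Pi\big(\tau+v^+-y(\omega,\epsilon)\big)\Big)$$
sends the closed convex set $\mathcal C\times[0,3]^2$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point, for which $y$ is $\omega$-periodic.

If $\sigma=0$, then $-\epsilon$ is the left end of $J$ and $y(\omega,-\epsilon)=0$, so the second component equals $\Pi(v^-)>0$. If $\sigma=3$, then $y(\omega,-\epsilon)=M$ and the second component is less than $3$. Hence $0<\sigma<3$, and the fixed point equation gives $y(0,-\epsilon)=v^-$. In the same way, $y(0,\epsilon)=v^+$. In particular $y_x(0,x_\epsilon)=s$ for some $|x_\epsilon|<\epsilon$.

\emph{Step 2: letting $\epsilon\to0$.} We claim that $|y_x|\le C$ with $C$ independent of $\epsilon$. If $|J|\ge1$, this follows from interior and boundary estimates, since $y$ is periodic, $0\le y\le M$ and $y_t-dy_{xx}$ is uniformly bounded. If $|J|<1$, subtract from $y$ the affine function with the same boundary values and rescale $J$ to unit length. The same estimates then show that $y_x$ differs from a constant by at most $C$. Since $y_x$ takes the value $s$, the claim follows.

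Consequently $y(0,0)\to v$. An end point of $J$ either lies at distance $1/\epsilon$ from the origin or carries the boundary value $0$ or $M$. By the gradient bound, the end points stay away from the origin. Along a subsequence they converge to the end points of an open interval $I\ni0$, and $y$ converges in $C^{1,2}_{loc}(\R\times I)$ to an $\omega$-periodic solution $\phi$. We have $\phi(0,0)=v$ and $\phi_x(0,0)=s$. At a finite end of $I$, the gradient bound shows that $\phi$ inherits the boundary value $0$ or $M$. Finally, $0<\phi<M$ by the strong maximum principle and periodicity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{lem}\label{curves}
Let $\phi$ be a test solution on $\R\times I$. There is $T$ such that, for $t\ge T$, the zeros of $u(t,\cdot)-\phi(t,\cdot)$ in $I$ are simple and form finitely many disjoint $C^1$ curves defined on $[T,\infty)$.
\end{lem}

\begin{proof}
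For \eqref{fb} and large $t$, the finite end points of $I$ lie in $(g(t),h(t))$. At these points $0<u<M$, so $u\ne\phi$. On $I\setminus(g(t),h(t))$ we have $u=0<\phi$. Thus Lemma~\ref{zero}(b) applies on $I\cap(g(t),h(t))$.

For \eqref{cp}, again $u\neq\phi$ at the finite end points. Near an infinite end of $I$, the Harnack inequality and periodicity give $\phi\ge C^{-1}e^{-C|x|}$. On the other hand, for every $r>0$, comparison gives $u\le C_re^{(dr^2+K)t-r|x|}$. So on each bounded time interval $u<\phi$ for large $|x|$, and Lemma~\ref{zero}(b) applies again.

In both cases the number of zeros is finite and nonincreasing for large $t$, hence eventually constant. From then on all zeros are simple, and the implicit function theorem gives the curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U\in\Omega$ be nonzero, so that $0<U<M$, and let $t_0\in\R$. By Proposition~\ref{shoot} there is a test solution $\phi$ such that $U(t_0,\cdot)-\phi(t_0,\cdot)$ has a multiple zero at $x=0$. But $U-\phi$ is a limit of functions $u(\cdot+n_j\omega,\cdot)-\phi$, which have only simple zeros on any given compact set when $j$ is large, by Lemma~\ref{curves}. Lemma~\ref{zero}(c) therefore gives $U(t_0,\cdot)=\phi(t_0,\cdot)$ on $I$.

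Since $U$ never equals $0$ or $M$, the interval $I$ has no finite end point. Uniqueness for the Cauchy problem now yields $U=\phi$ for $t\ge t_0$. Hence $U(t_0+\omega,\cdot)=U(t_0,\cdot)$. As $t_0$ is arbitrary, $U$ is $\omega$-periodic.

By compactness, $u(t+\omega,\cdot)-u(t,\cdot)\to0$ locally uniformly. The distance between consecutive terms of the precompact sequence $u(\cdot+n\omega,\cdot)$ thus tends to zero, so its limit set is connected.
\end{proof}

We record one consequence for later use.

\begin{lem}\label{ordered}
If $\phi,\psi\in\Omega$ are distinct, then $\phi-\psi$ has no zero in $\R\times[X,\infty)$ for some $X$.
\end{lem}

\begin{proof}
We may assume that $\psi>0$, so that $\psi$ is a test solution. By uniqueness and periodicity, $\phi(t,\cdot)\not\equiv\psi(t,\cdot)$ for each $t$. By Lemmas~\ref{curves} and~\ref{zero}(c), the zeros of $\phi(t,\cdot)-\psi(t,\cdot)$ are simple and finite in number. Their number is nonincreasing by Lemma~\ref{zero}(d), and it is periodic, so it is constant. The zeros therefore form finitely many continuous periodic curves, which are bounded.
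\end{proof}

\section{Space-time periodic media}\label{sec3}

From now until the end of this section, \eqref{xper} holds.

\subsection{Speeds and limit states}
The first lemma is Theorem~\ref{structure}(i). It combines the intersection argument for two free boundaries from \cite{dlz} with the classical proof that rotation numbers exist.

\begin{lem}\label{speed}
For \eqref{fb}, $g(t)/t$ and $h(t)/t$ have finite limits.
\end{lem}

\begin{proof}
We treat $h$, and may assume that $h\to\infty$. Fix integers $n,k\ge1$. The function $u(t+n\omega,x+kL)$ is a solution with right free boundary $\tilde h(t)=h(t+n\omega)-kL$, and its left free boundary lies to the left of $g(t)$. For large $t$ the two supports overlap, and $w=u(t+n\omega,x+kL)-u(t,x)$ is positive at $x=g(t)$. We claim that $\tilde h-h$ does not take both signs for large $t$.

Let $S(t)$ be the number of sign changes of $w(t,\cdot)$. We may assume that $\tilde h(t_0)\ne h(t_0)$ for some large $t_0$. Then $S(t_0)<\infty$ by Lemma~\ref{zero}(b). Suppose that $S(t_1)<\infty$ for some $t_1\ge t_0$. By Lemma~\ref{zero}(a), there is a point $x_1$ inside both supports such that $w(t_1,x_1)\ne0$ and $w(t_1,\cdot)$ does not change sign on $[x_1,\infty)$. By the one-sided comparison principle, the same is true for $t$ slightly larger than $t_1$. Lemma~\ref{zero}(b) on $(g(t),x_1)$ then gives $S(t)\le S(t_1)$ for such $t$.

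Since $S$ is also lower semicontinuous, it is nonincreasing on $[t_0,\infty)$, hence eventually constant. The leftmost sign of $w$ is positive. So, whenever $\tilde h(t)\ne h(t)$, the sign of $\tilde h(t)-h(t)$ is $(-1)^{S(t)}$. This proves the claim.

It follows that $\liminf h(t)/t\ge kL/(n\omega)$ or $\limsup h(t)/t\le kL/(n\omega)$. These numbers are dense in $(0,\infty)$, so $h(t)/t$ has a limit. It is finite by Lemma~\ref{fronts}(i).
\end{proof}

\begin{lem}\label{unimodal}
Let $k$ be an integer with $kL>h_0-g_0$, and let $v$ be $u$ or an element of $\Omega$. Then
\begin{equation}\label{uni}
v(t,x+kL)<v(t,x)\quad\Longrightarrow\quad v(t,x'+kL)\le v(t,x')\ \hbox{ for all }x'>x .
\end{equation}
Each $\phi\in\Omega$ tends to periodic states $p_\pm$ as $x\to\pm\infty$, and $\phi\ge\min\{p_-,p_+\}$.
\end{lem}

\begin{proof}
For $v=u$, \eqref{uni} is clear as long as $u(t,\cdot+kL)$ and $u(t,\cdot)$ are positive on disjoint sets, and in particular at $t=0$. For \eqref{cp} it persists by Lemma~\ref{zero}(d). For \eqref{fb}, consider times just after the two supports meet. By the Hopf lemma, the first function is decreasing and the second increasing on the overlap $(g(t),h(t)-kL)$. Their difference thus has exactly one zero there. It is positive at the left end of the overlap and negative at the right end, so Lemma~\ref{zero}(b) gives \eqref{uni} for all later times. Property \eqref{uni} passes to limits.

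For $\phi\in\Omega$, the sequence $j\mapsto\phi(t,x+jkL)$ is therefore nonincreasing after its first strict decrease. It has limits $p_\pm(t,x)$ as $j\to\pm\infty$, and lies above the smaller one. By parabolic estimates the convergence is locally uniform, and $p_\pm$ are solutions with periods $\omega$ and $kL$. Using $k+1$ instead of $k$ gives the same limits, as one sees along multiples of $k(k+1)$. So $p_\pm$ are $L$-periodic.
\end{proof}

For $f=f(u)$, unstable states are excluded by comparison with nearby spatially periodic steady states, as in \cite{dm}. We replace these by a solution on the unstable manifold.

\begin{lem}\label{unstable}
A positive, linearly unstable periodic state $p$ is not a limit state of any $\phi\in\Omega$.
\end{lem}

\begin{proof}
Otherwise there are integers $n_j\to\infty$ and $k_j$ such that $u(t+n_j\omega,x+k_jL)\to p(t,x)$ locally uniformly.

Consider the period map of the linearization at $p$, acting on functions $e^{i\eta x}\chi(x)$ with $\chi$ $L$-periodic. As an operator on $\chi$, it is compact and depends continuously on $\eta$. For $\eta=0$ it has the eigenvalue $e^{-\lambda(p)\omega}>1$. So for $\eta=2\pi/(JL)$, with $J$ a large integer, it has an eigenvalue of modulus greater than $1$. The eigenfunction $w=e^{i\eta x}\chi$ is $JL$-periodic and satisfies $\sum_{l=1}^{J}w(x+lL)=0$. Hence its real or imaginary part changes sign.

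The period map of \eqref{eq} on $C(\R/JL\Z)$ is $C^1$ near its fixed point $p(0,\cdot)$. It has a strong unstable manifold (see \cite{cht}) whose tangent space contains the real and imaginary parts of $w$. A suitable point on this manifold gives a solution $\psi$ of \eqref{eq} for $t\le0$ with these properties: $\psi$ is $JL$-periodic in $x$, $\inf\psi>0$, $\psi(0,\cdot)-p(0,\cdot)$ changes sign, and $\psi-p\to0$ in $C^1$ as $t\to-\infty$.

Since $p\le\sup u$, it is a test solution. By Lemma~\ref{curves} there is $T$ such that $u(T,\cdot)-p(T,\cdot)$ has $N<\infty$ zeros, all simple. Put
$$w_j(t,x)=u(t,x)-\psi(t-n_j\omega,x-k_jL).$$
For large $j$, $w_j(T,\cdot)$ also has $N$ zeros. By Lemma~\ref{zero}(b), $w_j(n_j\omega,\cdot)$ has at most $N$ sign changes. But $w_j(n_j\omega,\cdot+k_jL)$ converges locally uniformly to $p(0,\cdot)-\psi(0,\cdot)$, which changes sign infinitely often. This is a contradiction.
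\end{proof}

Lemmas~\ref{unimodal} and~\ref{unstable} prove Theorem~\ref{structure}(ii).

\subsection{A convergence criterion}
We turn to Theorem~\ref{structure}(iii). It is in the spirit of the convergence theorem of Hale and Raugel \cite{hr}, but we have neither a precompact orbit in $C_0(\R)$ nor any control on one side. The idea is as follows. If $u$ oscillates along an arc of periodic solutions, then for each member of the arc some intersection with $u$ goes far into the stable tail and later returns. At the moment of return, $u$ is extremely close to that member throughout the tail. We show that this can happen only for a null set of members.

\begin{pro}\label{criterion}
Suppose that $\lambda(0)>0$ and that $\Omega$ contains some $\phi\not\equiv0$ tending to $0$ as $x\to+\infty$. Then $\Omega=\{\phi\}$.
\end{pro}

\begin{proof}
Assume that $\Omega\ne\{\phi\}$.

\emph{Step 1: a coordinate on $\Omega$ near $\phi$.} For $\nu\ge0$ there are a number $\Lambda(\nu)$ and a function $e_\nu=e^{-\nu x}\chi_\nu(t,x)$, with $\chi_\nu$ positive and periodic in $t$ and $x$, such that $\mathcal Le_\nu=\Lambda(\nu)e_\nu$. The function $\Lambda$ is continuous and concave \cite{na}, with $\Lambda(0)=\lambda(0)>0$ and $\Lambda(\nu)\le K-d\nu^2$. So there is $a>0$ such that $\Lambda$ is positive on $[0,a)$, zero at $a$ and negative on $(a,\infty)$.

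Let $\chi^*>0$ be the periodic principal eigenfunction of the adjoint of $\mathcal L$, and write $\mathcal L_c=\partial_t-d\partial_{xx}-c$. Choose $\delta,\gamma,\kappa>0$ so small that, with $\Theta=e^{-\kappa x}\chi^*$,
\begin{equation}\label{stab}
\mathcal L_ce_0\ge\gamma e_0,\qquad\mathcal L_ce_{a/2}\ge0,\qquad\Theta_t+d\Theta_{xx}+c\Theta\le-\gamma\Theta
\end{equation}
whenever $c$ is a difference quotient of $f(t,x,\cdot)$ between two values in $[0,\delta]$. By the first inequality, $\mathcal L_c$ satisfies the maximum principle for bounded time-periodic functions on half-lines.

Fix $k$ as in Lemma~\ref{unimodal}. There are arbitrarily large $x_*$ with $\phi(0,x_*+kL)<\phi(0,x_*)$. If $v$ is $u(t,\cdot)$, or $\psi(0,\cdot)$ with $\psi\in\Omega$, then \eqref{uni} shows that
\begin{equation}\label{tail}
v(x_*+kL)<v(x_*)\quad\Longrightarrow\quad\sup_{[X,\infty)}v=\max_{[X,X+kL]}v\ \hbox{ for all }X\ge x_* .
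\end{equation}
Take $x_*$ large, and then a small compact neighborhood $\mathcal N$ of $\phi$ in $\Omega$. Every $\psi\in\mathcal N$ satisfies the strict inequality in \eqref{tail}, and $\psi(0,\cdot)$ is as small as we wish on $[x_*,\infty)$. Since $\psi_t\le d\psi_{xx}+K\psi$ and $\psi$ is periodic, we may assume that $\psi\le\delta/2$ on $\R\times[R_0,\infty)$ for all $\psi\in\mathcal N$ and some $R_0\ge x_*$. By \eqref{stab}, $\psi\le Ce^{-ax/2}$ there.

Let $w=\psi_1-\psi_2$ with $\psi_1,\psi_2\in\mathcal N\cup\{0\}$. Since $\partial_uf$ is H\"older continuous, $w$ solves $\mathcal L_cw=0$ with $|c-\partial_uf(t,x,0)|\le Ce^{-2\beta x}$ for $x\ge R_0$, where $\beta>0$. As $\Lambda(a+\beta)<0$, there is $R\ge R_0$, independent of $\psi_1$ and $\psi_2$, such that
$$e_{a+\beta}\le\tfrac12e_a,\qquad\mathcal L_c(e_a+e_{a+\beta})\le0\le\mathcal L_c(e_a-e_{a+\beta})\qquad\hbox{for }x\ge R.$$
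For $x\ge X\ge R$ the maximum principle gives
\begin{equation}\label{ratio}
\frac{|w|}{e_a}\le2\max_t\frac{|w|}{e_a}(t,X),\qquad\hbox{and}\qquad\frac w{e_a}\ge\frac12\min_t\frac w{e_a}(t,X)\ \hbox{ if }w(\cdot,X)>0 .
\end{equation}
In particular, $\psi\ge C^{-1}e^{-ax}$ for $x\ge R$ and $\psi\in\mathcal N$.

Define $A(\psi)=\limsup_{x\to\infty}\psi(0,x)/e_a(0,x)$ for $\psi\in\mathcal N$. By \eqref{ratio} and interior estimates,
\begin{equation}\label{lip}
|A(\psi_1)-A(\psi_2)|\le Ce^{aX}\int_0^\omega\!\!\int_{X-1}^{X+1}|\psi_1-\psi_2|\,dx\,dt\qquad\hbox{for all }X\ge R .
\end{equation}
By \eqref{ratio} and Lemma~\ref{ordered}, $A$ is injective, and $A(\psi_1)<A(\psi_2)$ implies that $\psi_1<\psi_2$ on $\R\times[X,\infty)$ for some $X$. Since $\Omega$ is compact, connected and not a point, the component of $\phi$ in $\mathcal N$ is not a point. So $A(\mathcal N)$ contains an interval $[s_1,s_2]$ with $s_1<s_2$. Write $\phi_s=A^{-1}(s)$.

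For $R'\ge R$, let $S$ be the set of $s\in(s_1,s_2)$ such that $\phi_{s_1}<\phi_s<\phi_{s_2}$ on $\R\times[R',\infty)$. As $R'$ runs through the large integers, these sets cover $(s_1,s_2)$. We obtain a contradiction by showing that each $S$ has Lebesgue measure zero. From now on, constants may depend on $R'$.

\emph{Step 2: a returning zero.} For $i=1,2$, choose $t^i_j\in\omega\N$ tending to infinity such that $u(\cdot+t^i_j,\cdot)\to\phi_{s_i}$. Given a small $\epsilon>0$, choose $X_\epsilon>R'$ such that all $\psi\in\mathcal N$ are less than $\epsilon/2$ for $x\ge X_\epsilon$. By \eqref{tail}, $u(t^i_j,\cdot)\le\epsilon$ on $[X_\epsilon,\infty)$ for large $j$.

Let $s\in S$ and $w=u-\phi_s$. Then $w(t,R')$ changes sign at arbitrarily large times. Among the zero curves given by Lemma~\ref{curves}, let $\xi$ be the rightmost one that meets $x=R'$ at arbitrarily large times. The curves to its right eventually stay in $x>R'$.

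Suppose that $w>0$ immediately to the right of $\xi$. Then, for large $t$, $\xi(t)<R'$ implies $w(t,R')>0$. But $w(t^1_j,\cdot)<0$ on $[R',X_\epsilon]$ for large $j$. Hence $\xi(t^1_j)>X_\epsilon$ for all large $j$. If $w<0$ immediately to the right of $\xi$, the same holds with $t^2_j$.

Let $E^i_j$ be the set of $s\in S$ for which the conclusion of Lemma~\ref{curves} holds on $[t^i_j,\infty)$ and $\xi(t^i_j)>X_\epsilon$. We have shown that
\begin{equation}\label{cover}
S\subset\liminf_{j\to\infty}E^1_j\ \cup\ \liminf_{j\to\infty}E^2_j .
\end{equation}

\emph{Step 3: the estimate at the time of return.} Fix $i$ and a large $j$, and put $T_n=t^i_j+n\omega$. For $s\in E^i_j$, let $\tau>T_0$ be the first time at which $\xi(\tau)=R'$. Let $E(n)$ be the set of $s\in E^i_j$ with $\tau\in[T_n,T_{n+1})$.

Consider the region $D=\{T_0\le t\le\tau,\ x\ge\xi(t)\}$. We have $w=0$ on its lateral boundary and $|w|\le\epsilon$ at $t=T_0$. By \eqref{weak}, $\mathcal L_cw=-m\le0$. As long as $u\le\delta$ in $D$, comparison with $C\epsilon e_0$ gives $w\le C\epsilon$. Since $\phi_s\le\delta/2$, for small $\epsilon$ it follows that $u\le\delta$ throughout $D$, so \eqref{stab} holds there.

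Kato's inequality gives $|w|_t\le d|w|_{xx}+c|w|+m$. Multiply by $\Theta$ and integrate over $x>\xi(t)$; the boundary term at $\xi$ is nonpositive. We find that
$$\frac{d}{dt}\int_{\xi(t)}^\infty|w|\Theta\,dx\le-\gamma\int_{\xi(t)}^\infty|w|\Theta\,dx+Ce^{-\kappa h(t)}h'(t).$$
Here and below, terms involving $g$ or $h$ are absent for \eqref{cp}. Hence, for $s\in E(n)$,
\begin{equation}\label{ret}
\int_{R'}^\infty|w(\tau,x)|e^{-\kappa x}\,dx\le Cr_n,
\end{equation}
where $r_n=r_n'+r_n''$ and
$$r_n'=\epsilon e^{-\gamma n\omega},\qquad r_n''=\int_{T_0}^{T_{n+2}}e^{-\gamma(T_n-t)}e^{-\kappa h(t)}h'(t)\,dt .$$
For small $\epsilon$ and large $j$ we have $r_n\le1$ for all $n$.

\emph{Step 4: the diameter of $E(n)$.} Let $N>a+\kappa$, $X\ge R'$ and $\varrho(x)=e^{-N|x-X|}$. Then $\varrho''\le N^2\varrho$, so
$$\frac d{dt}\int_\R|w|\varrho\,dx\le(dN^2+K)\int_\R|w|\varrho\,dx+\frac d\mu\big(\varrho(h)h'+\varrho(g)|g'|\big).$$
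We have $\varrho\le e^{\kappa X}e^{-\kappa x}$ everywhere, and $\varrho\le C_Ne^{-NX}e^{Nx}$. Use the first bound for $x\ge R'$ and at $h$, and the second for $x\le R'$ and at $g$. By \eqref{ret} and Lemma~\ref{fronts}(i),
$$\int_\R|u-\phi_s|(t,x)\,\varrho(x)\,dx\le C_N\big(e^{\kappa X}r_n+e^{-NX}\big)\qquad\hbox{for }T_{n+1}\le t\le T_{n+2}.$$
This holds for every $s\in E(n)$ on the same full period. By \eqref{lip} and the triangle inequality, the diameter of $E(n)$ is at most $C_Ne^{aX}(e^{\kappa X}r_n+e^{-NX})$. The choice $X=R'+N^{-1}\ln(1/r_n)$ gives
\begin{equation}\label{diam}
\operatorname{diam}E(n)\le C_Nr_n^{1-\eta}\le C_N\big((r_n')^{1-\eta}+r_n''r_n^{-\eta}\big),\qquad\eta:=\frac{a+\kappa}N .
\end{equation}

For \eqref{fb} it remains to bound the last term when $E(n)$ contains some $s$. For $x>h(\tau)$ we have $|w(\tau,x)|=\phi_s\ge C^{-1}e^{-ax}$. So \eqref{ret} yields $r_n^{-1}\le Ce^{(a+\kappa)h(\tau)}$. By Lemma~\ref{fronts}(i), $h(\tau)\le h(t)+C(1+|T_n-t|)$. We may therefore fix $N$ so large that $\eta\le1/2$ and
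$$r_n''r_n^{-\eta}\le C\int_{T_0}^{T_{n+2}}e^{-\gamma(T_n-t)/2}e^{-\kappa h(t)/2}h'(t)\,dt .$$
Summing \eqref{diam} over $n$, we see that the outer measure of $E^i_j$ is at most
$$C\big(\epsilon^{1/2}+e^{-\kappa h(t^i_j)/2}\big),$$
with $C$ independent of $\epsilon$ and $j$. Outer measure is continuous along increasing unions, and $h(t^i_j)\to\infty$. So, by \eqref{cover}, $S$ has outer measure at most $C\epsilon^{1/2}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

Proposition~\ref{criterion} and its mirror image give Theorem~\ref{structure}(iii).

\subsection{Bistable and generic nonlinearities}

\begin{proof}[Proof of Theorem~\ref{bistable}]
The solution of \eqref{eq} starting from a large constant lies above $u$. It decreases under the period map and converges to the maximal periodic state $p$. Hence $\phi\le p$ for all $\phi\in\Omega$. By Theorem~\ref{structure}(ii), the limit states of $\phi$ belong to $\{0,p\}$, and if both equal $p$, then $\phi=p$.

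So an element of $\Omega$ other than $0$ and $p$ has $0$ as a limit state. If such an element exists, $u$ converges to it by Theorem~\ref{structure}(iii), and we are in case (iii) or (iv). Otherwise $\Omega$ is a connected subset of $\{0,p\}$, and we are in case (i) or (ii).
\end{proof}

For Theorem~\ref{generic} we use the transversality theorem in the following form \cite[Chapter 5]{he}. Let $F(f,z)$ be a $C^1$ map between open subsets of separable Banach spaces. Suppose that at each zero of $F$, the derivative $D_zF$ is Fredholm of index $0$ and $DF$ is onto. Then, for all $f$ outside a meager set, $D_zF$ is invertible at every zero of $F(f,\cdot)$. In particular, these zeros are isolated and countable.

\begin{lem}\label{countable}
For $f$ in a residual set $\mathcal G\subset\mathcal F$ the following hold.
\begin{itemize}
\item[(i)] Every positive periodic state $p$ has $\lambda(p)\ne0$.
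\item[(ii)] Only countably many positive $\omega$-periodic solutions of \eqref{eq} on $\R^2$ tend to positive, linearly stable periodic states as $x\to\pm\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction to $0\le u\le M$ is a continuous open map from $\mathcal F$ onto a separable Banach space $\mathcal F_M$. So it suffices to work in $\mathcal F_M$, for each integer $M$, with solutions taking values in $(0,M)$. The period map $P_f(z)$ of \eqref{eq} is $C^1$ in $(f,z)$.

(i) Take $F(f,z)=P_f(z)-z$ on $C(\R/L\Z)$. Then $D_zF$ is a compact perturbation of $-I$. Let $p$ correspond to a zero of $F$. A nonzero functional annihilating the range of $D_zF$ defines a nonzero periodic solution $\zeta$ of the adjoint linearized equation. By Duhamel's formula, its value on $D_fF\,\dot f$ is
\begin{equation}\label{pair}
\int_0^\omega\!\!\int\zeta(t,x)\,\dot f\big(t,x,p(t,x)\big)\,dx\,dt .
\end{equation}
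This is nonzero if, near the graph of $p$, $\dot f$ is a smooth approximation of $\zeta$. So $DF$ is onto. For generic $f$, the number $1$ is therefore not a Floquet multiplier of any positive periodic state, and (i) follows.

(ii) Linearly stable states $p_\pm$ of a given nonlinearity extend to $C^1$ branches $p_\pm^f$ for nearby $f$. By separability, countably many such pairs of branches contain all triples $(f,p_-,p_+)$, so it suffices to treat one pair. Let $q_f$ be obtained by gluing $p^f_-(0,\cdot)$ on the left to $p^f_+(0,\cdot)$ on the right with a fixed cut-off. Take
$$F(f,z)=P_f(q_f+z)-q_f-z,\qquad z\in C_0(\R).$$
Let $\phi$ correspond to a zero of $F$, and put $c=\partial_uf(t,x,\phi)$. Gluing the principal eigenfunctions at $p_\pm^f$ gives a bounded $\omega$-periodic $\rho$ with $\inf\rho>0$ and $\mathcal L_c\rho\ge\gamma\rho$ for large $|x|$, where $\gamma>0$. If we subtract a suitable compactly supported function of $x$ from $c$, this inequality holds everywhere, and the linear period map has spectral radius less than $1$. The subtraction changes the period map by a compact operator. So $D_zF$ is Fredholm of index $0$.

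If $\phi$ equals $p^f_-$ or $p^f_+$, then $D_zF$ is invertible. Otherwise, none of the functions $\phi-p^f_\pm$ and $\phi(t,x+kL)-\phi(t,x)$, $k\ne0$, vanishes identically at any time. Let $\zeta$ be a nonzero periodic adjoint solution annihilating the range of $D_zF$. By Lemma~\ref{zero}(a) and Baire's theorem, there is a point $(t_0,x_0)$ at which $\zeta$ and all these functions are nonzero.

Since $\phi-p^f_\pm\to0$ as $x\to\pm\infty$, the point $(t_0,x_0,\phi(t_0,x_0))$ has a neighborhood in $(\R/\omega\Z)\times(\R/L\Z)\times(0,M)$ that misses the graphs of $p^f_\pm$ and meets the graph of $\phi$ only in the sheet through $(t_0,x_0)$. Shrink it so that $\zeta$ has one sign on this sheet. Let $\dot f\ge0$ be supported in this neighborhood and positive at its center. Then $\dot f$ leaves $q_f$ unchanged, and \eqref{pair}, with $\phi$ in place of $p$, is nonzero. So $DF$ is onto, and (ii) follows.
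\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $f\in\mathcal G$, and suppose that $\Omega$ is not a point. We claim that every nonzero $\phi\in\Omega$ has positive limit states. If $\lambda(0)>0$, this follows from Theorem~\ref{structure}(iii). If $\lambda_1(\mathcal L)<0$, choose $R$ such that the principal Dirichlet eigenvalue of $\mathcal L$ on $(-R,R)$ is some $-2\epsilon<0$. If $0$ were a limit state of $\phi$, we would have $\mathcal L\phi\ge-\epsilon\phi$ on $\R\times[kL-R,kL+R]$ for some integer $k$. Since $\phi$ is positive and periodic, the eigenvalue would then be at least $-\epsilon$. This proves the claim.

By Theorem~\ref{structure}(ii) and Lemma~\ref{countable}(i), the limit states are linearly stable. By Lemma~\ref{countable}(ii), $\Omega$ is countable. But a connected metric space with more than one point is uncountable, a contradiction.
\end{proof}

\section{A solution that does not converge}\label{sec4}

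We now prove Theorem~\ref{example}. A moving modulation of the medium carries a pulse to the left. Behind it, the pulse leaves a plateau whose height $\theta(x)$ we can prescribe. Below that height the equation is the heat equation, and the value at the origin follows the height of the plateau at distance of order $\sqrt t$.

By rescaling $t$, $x$ and $u$, we may take $d=1$, $\omega=10$, and $\mu$ as large as we like. Put $\Phi(y)=\pi^{-1/2}\int_{-\infty}^ye^{-z^2}dz$, and define $\beta>0$ by $2\sqrt\pi\,\beta e^{\beta^2}\Phi(\beta)=3\mu$. The function
$$v(t,x)=3\left(1-\frac{\Phi\big(x/(2\sqrt t)\big)}{\Phi(\beta)}\right),\qquad x<2\beta\sqrt t,$$
solves the heat equation, with the Stefan condition at $x=2\beta\sqrt t$. We have $v<3$, and $v<3/2$ for $x\ge0$. Fix $\mu\ge1$ so large that $v(t,0)\ge1.4$.

Let $q(y)=e^{5(1-y^2)}-1$ for $|y|\le1$. Then $q''-q'-q\ge0$ for $1/2\le|y|\le1$, and $40\le q\le150$ for $|y|\le1/2$. Also $q'(\mp1)=\pm10$. Let $B=\max|q''-q'-q|$. Choose smooth functions $a,b,\sigma$ as follows:
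\begin{itemize}
\item $a\ge0$ is $10$-periodic, equal to $1$ on $[-1/2,1/2]$ and to $0$ on $[1,9]$;
\item $b\ge0$ is equal to $1$ on $[40,150]$ and supported in $(10,200)$;
\item $\sigma\ge0$ vanishes on $(-\infty,0]$, and $z-0.1\le\sigma(z)\le z$ for $z\ge0$.
\end{itemize}
For a smooth function $\theta:\R\to[2,3]$ with bounded derivatives, let $u$ solve \eqref{fb} with
$$f(t,x,u)=B\,a(x+t)\,b(u)-\sigma\big(u-\theta(x)\big),\qquad u_0=q\ \hbox{ on }[-1,1].$$

\begin{lem}\label{plateau}
If $\theta=3$ near $-\infty$, then $\liminf_{t\to\infty}u(t,0)\ge1.4$. If $\theta=2$ near $-\infty$, then $\limsup_{t\to\infty}u(t,0)\le1.2$.
\end{lem}

\begin{proof}
Clearly $u\le200$. Since $f\ge Bab-u$, the function $q(x+t)$ on $|x+t|\le1$ is a lower solution of \eqref{fb}. Hence $g(t)\le-1-t$ and $u(t,-t)>3$.

Suppose that $\theta=3$ on $(-\infty,-R]$, where $R>0$. The function $v(t-R,x+R)$ lies below $\theta(x)$, so $f\ge0$ along it. It is therefore a lower solution in the region $x>-t$, $t>R$. It lies below $u$ on $x=-t$ and vanishes at $t=R$ for $x>-R$. By the one-sided comparison principle, $u(t,0)\ge v(t-R,R)$, and the right side tends to $v(1,0)\ge1.4$.

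For the upper bound, put $W=200e^{-(x+t-1)/2}$, so that $W_t-W_{xx}\ge-W$. We have $3.1+W<10$ for $x+t\ge9$. Hence $a(x+t)\,b(3.1+W)=0$ for $x+t\ge1$, and $3.1+W$ is an upper solution of \eqref{eq} in that region. It lies above $u$ on the parabolic boundary, so $u\le3.1+W$ there. Thus $a(x+t)b(u)=0$ and
\begin{equation}\label{sink}
u_t\le u_{xx}-\sigma\big(u-\theta(x)\big)\qquad\hbox{for }x+t>1 .
\end{equation}

Now suppose that $\theta=2$ on $(-\infty,-R]$. In the region $1-t<x<-R$, \eqref{sink} gives $u_t\le u_{xx}-(u-2.1)$, and therefore
$$u\le2.1+W+200e^{(x+R)/2}.$$
So there are $y_0>1$ and $T$ such that $u(t,y_0-t)\le2.2$ for $t\ge T$. Given $X\ge h(T)$ with $X>y_0-T$, let $H$ solve the heat equation for $t>T$, with $H(T,\cdot)$ equal to $2.4$ on $(-\infty,y_0-T)$, to $200$ on $[y_0-T,X]$ and to $0$ on $(X,\infty)$. If $X$ is large, then for all $t>T$,
$$H(t,y_0-t)\ge2.4\,\Phi\Big(\frac{X-y_0+t}{2\sqrt{t-T}}\Big)\ge2.4\,\Phi\big(\sqrt{X-y_0+T}\big)\ge2.2 .$$
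By \eqref{sink}, $u\le H$ for $x>y_0-t$ and $t>T$. Since $H(t,0)\to1.2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Start with $\theta\equiv3$. By Lemma~\ref{plateau} there is a positive $t_1\in\omega\N$ with $u(t_1,0)>1.35$. Change $\theta$ on $(-\infty,g(t_1)-1)$ so that it passes from $3$ to $2$ over a unit interval and equals $2$ further to the left. This does not alter the solution for $t\le t_1$. By the lemma, there is $t_2\in\omega\N$ with $t_2>t_1+2$ and $u(t_2,0)<1.25$. Now change $\theta$ back to $3$ in the same way, to the left of $g(t_2)-1$ and of the previous transition, and continue alternately.

Since $g(t_n)\to-\infty$, this defines a smooth $\theta$ on $\R$, whose derivatives are bounded if the same transition profiles are used each time. The corresponding solution satisfies $u(t_n,0)>1.35$ for odd $n$ and $u(t_n,0)<1.25$ for even $n$.
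\end{proof}

\end{document}
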